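# Rodrigues Formula for the Nonsymmetric Multivariable Hermite Function of Complex Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Rodrigues formula for the nonsymmetric multivariable Hermite polynomial from compositions to arbitrary complex indices. For every choice of eigenvalues, the Cherednik operators of the $N$-body Calogero model have exactly $2^N$ independent entire simultaneous eigenfunctions. We obtain all of them by applying functions of the creation-like operators to the vacuum, and we evaluate the Wronskian of the basic solutions as a product of gamma functions. One solution is singled out by its growth. It is entire in the index and reduces to the Hermite polynomial on the discrete spectrum.

**Keywords:** nonsymmetric multivariable Hermite function, Calogero model, Dunkl–Cherednik operators, Rodrigues formula, Wronskian

## §1. Introduction

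The bound states of a solvable quantum system form a discrete part of a larger family of solutions. For the harmonic oscillator this family consists of the parabolic cylinder functions [1]. They carry the same ladder operators as the Hermite polynomials, and they are needed as soon as the boundary conditions are changed. For an integrable many-body system, the corresponding problem is to solve the eigenvalue equations of all the conserved operators at arbitrary complex eigenvalues.

The Calogero and Sutherland models [2,3] have conserved operators of a common algebraic form, the Cherednik operators [4,5,6]. For the Sutherland model, the polynomial eigenfunctions are the nonsymmetric Jack polynomials, which are generated by the recursion of Knop and Sahi [7]. Opdam [8] constructed the eigenfunction with arbitrary complex eigenvalues. Brennecken and Rösler [9] evaluated its Dunkl–Laplace transform, and power series eigenfunctions of the difference Cherednik operators at generic eigenvalues appeared recently in [10].

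For the Calogero model, the polynomial eigenfunctions are the nonsymmetric multivariable Hermite polynomials [11,12]. Ujino and Wadati [13], adapting a method of Takamura and Takano [14], wrote each of them as a product of raising and exchange operators acting on the vacuum. Nishino and Ujino [15] gave the monic formula and all the norms, together with the Laguerre case. Griffeth [16] carried the intertwiner construction to the standard modules for the groups $G(r,p,N)$. Rösler [17] gave a Rodrigues formula and a Gaussian integral representation for the Hermite polynomials of any finite reflection group.

All these Calogero formulas produce polynomials, and they do not extend to complex indices by substitution. The raising operators occur in integer powers, and the series solution diverges at non-integer index even for one particle, as Hallnäs and Langmann point out [18]. To our knowledge, the non-polynomial simultaneous eigenfunctions have not been determined.

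We determine them for every particle number, every positive coupling and every eigenvalue $\lambda\in\mathbb C^N$. The solution space has dimension $2^N$, and a single contour integral gives a Rodrigues formula for all its elements. The formula of [13] is recovered on the discrete spectrum. Our integral is modelled on Rösler's. The new ingredients are shifted contours on both sides of the imaginary axis and Sutherland eigenfunctions in every sign sector.

In §2 we recall the operators and count their eigenfunctions. In §3 we derive the Rodrigues formula, compute the Wronskian and identify the solution that continues the polynomials. A summary is given in §4.

## §2. Dunkl–Cherednik Operators and Nonsymmetric Multivariable Hermite Functions

We consider the Hamiltonian
$$
\hat H_{\rm C}=\frac12\sum_{j}(p_j^2+\omega^2x_j^2)+\frac12\sum_{j\ne k}\frac{a^2-aK_{jk}}{(x_j-x_k)^2},
$$
where $K_{jk}$ exchanges $x_j$ and $x_k$. We assume $a>0$ and scale the coordinates so that $\omega=1/2$. We write $x^2=\sum_jx_j^2$, $\mathbf 1=(1,\dots,1)$ and $\Delta(x)=\prod_{j<k}(x_j-x_k)$. The Dunkl operators and the annihilation-like and creation-like operators are
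$$
\nabla_j=\partial_j+a\sum_{k\ne j}\frac{1-K_{jk}}{x_j-x_k},\qquad \alpha_j=\nabla_j,\qquad \alpha_j^\dagger=x_j-\nabla_j=-e^{x^2/2}\nabla_je^{-x^2/2}.
$$
The $\alpha_j$ commute with each other, as do the $\alpha_j^\dagger$, and
$$
[\alpha_j,\alpha_k^\dagger]=[\nabla_j,x_k]=\delta_{jk}\Big(1+a\sum_{l\ne j}K_{jl}\Big)-a(1-\delta_{jk})K_{jk}. \tag{2.1}
$$
The Cherednik operators of the Sutherland and Calogero models are the two commuting families
$$
\xi_j=x_j\nabla_j+a\sum_{k>j}K_{jk},\qquad d_j=\alpha_j^\dagger\alpha_j+a\sum_{k>j}K_{jk}=\xi_j-\nabla_j^2 .
$$
After the ground state $|\Delta|^ae^{-x^2/4}$ is factored out, the Hamiltonian is $\omega\sum_jd_j$ up to a constant.

We use the intertwiners of [7,11,13],
$$
e^\dagger=K_{N-1,N}\cdots K_{12}\,\alpha_1^\dagger,\qquad e=\alpha_1K_{12}\cdots K_{N-1,N},
$$
$$
X_l={\rm i}[d_l,K_{l,l+1}]={\rm i}\big(a+K_{l,l+1}(d_{l+1}-d_l)\big).
$$
The operator $X_l$ interchanges $d_l$ and $d_{l+1}$ and commutes with the other $d_j$. Moreover,
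$$
d_je^\dagger=e^\dagger d_{j+1}\ \ (j<N),\qquad d_Ne^\dagger=e^\dagger(d_1+1),\qquad e^\dagger e=d_N. \tag{2.2}
$$
For $A^\dagger=(e^\dagger)^N=\alpha_1^\dagger\cdots\alpha_N^\dagger$ and $A=e^N=\alpha_1\cdots\alpha_N$, we have
$$
d_jA^\dagger=A^\dagger(d_j+1),\qquad d_jA=A(d_j-1),\qquad A^\dagger A=d_1\cdots d_N. \tag{2.3}
$$
By (2.1), these relations remain true when $\alpha_j^\dagger$ and $d_j$ are replaced by $x_j$ and $\xi_j$.

We also need some standard facts [17,19]. The pairing $(p(\nabla)q)(0)$ on real polynomials is symmetric and positive definite. Its reproducing kernel is the Dunkl kernel $E(x,y)=\sum_nE_n(x,y)$, where $E_n$ is homogeneous of degree $n$ in each argument. The kernel is entire, symmetric in $x$ and $y$, and invariant under simultaneous permutations. It satisfies
$$
\nabla_j^xE=y_jE,\qquad E(s\mathbf 1,y)=e^{s\sum_j y_j},\qquad |E_n(x,y)|\le\frac{|x|^n|y|^n}{n!}, \tag{2.4}
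$$
$$
|E(-x,y)|\le\exp\Big(-\min_j{\rm Re}\,x_j\,\sum_ky_k\Big)\qquad (y\in\mathbb R_+^N). \tag{2.5}
$$
Mehta's integral [20] is
$$
c_p=\int_{\mathbb R^p}e^{-u^2/2}|\Delta(u)|^{2a}{\rm d}u=(2\pi)^{p/2}\prod_{j=1}^p\frac{\Gamma(1+ja)}{\Gamma(1+a)},\qquad c_0=1.
$$

For $\lambda\in\mathbb C^N$, let $\mathcal E(\lambda)$ be the space of formal power series $f$ satisfying
$$
d_jf=\lambda_jf,\qquad j=1,\dots,N. \tag{2.6}
$$
We call its elements nonsymmetric multivariable Hermite functions. The monic polynomial $j_\eta$ of [13], labelled by a composition $\eta$, belongs to $\mathcal E(\bar\eta)$, where
$$
\bar\eta_j=\eta_j+a\big(\#\{k<j:\eta_k<\eta_j\}+\#\{k>j:\eta_k\le\eta_j\}\big).
$$
For $I\subset\{1,\dots,N\}$ we write $\nabla_I=\prod_{j\in I}\nabla_j$, and similarly for other products. We call the $2^N$ numbers $\nabla_If(0)$ the Cauchy data of $f$. The size of $\mathcal E(\lambda)$ is given by the following statement.

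*For every $\lambda\in\mathbb C^N$, any prescribed Cauchy data belong to exactly one element of $\mathcal E(\lambda)$. For fixed data, this element is entire in $(x,\lambda)$. In particular, $\dim\mathcal E(\lambda)=2^N$.*

To prove it, we attach to $f$ the functional $\ell_f(p)=(p(\nabla)f)(0)$ on $\mathbb C[y]$. This is a bijection onto the dual of $\mathbb C[y]$, with inverse $f=\sum_n\ell_f(E_n(x,\cdot))$. The symmetry of the pairing gives
$$
\ell_{\nabla_jf}(p)=\ell_f(y_jp),\qquad \ell_{x_jf}(p)=\ell_f(\nabla_jp),\qquad \ell_{K_{jk}f}(p)=\ell_f(K_{jk}p). \tag{2.7}
$$
Thus the transposes of the $d_j$ are the commuting operators $D_j=\xi_j-y_j^2$, and (2.6) is equivalent to
$$
\ell_f(y_j^2p)=\ell_f\big((\xi_j-\lambda_j)p\big)\quad\text{for all }j\text{ and }p. \tag{2.8}
$$
The highest-degree term of $D_1^{\mu_1}\cdots D_N^{\mu_N}y_I$ is $\pm y^{2\mu}y_I$. These polynomials therefore form a basis of $\mathbb C[y]$. On this basis, (2.8) says exactly that $\ell_f$ takes the value $\lambda^\mu\ell_f(y_I)$. This proves existence and uniqueness, and shows that each Taylor coefficient of $f$ is polynomial in $\lambda$.

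For convergence, let $M_n$ be the maximum of $|\ell_f|$ over the monomials of degree $n$. If $n>N$, every such monomial is divisible by some $y_j^2$. When $\xi_j$ acts on a monomial of degree $n-2$, the absolute values of the resulting coefficients have sum $O(n)$. Hence (2.8) gives $M_n\le CnM_{n-2}$, and so $M_n\le C_1^nn^{n/2}$ for $n\ge1$, locally uniformly in $\lambda$. By (2.4) and Cauchy's estimate, each coefficient of $E_n(x,\cdot)$ is at most $(\sqrt N|x|)^n/n!$ in modulus. The series for $f$ therefore converges locally uniformly in $(x,\lambda)$.

## §3. Rodrigues Formula

Our construction has two ingredients: a family of $2^N$ eigenfunctions of the $\xi_j$, and a rule that substitutes the operators $\alpha_j^\dagger$ into such a function.

### Eigenfunctions in the sign sectors

Let $\Omega=\{z\in\mathbb C^N:{\rm Re}\,z_j\ne0\text{ for all }j\}$. Its components $\Omega_\varepsilon$ are convex and are labelled by the sign vectors $\varepsilon\in\{\pm1\}^N$. We write $\Omega_+$ for the component containing $\mathbf 1$, and $\varepsilon^J$ for the sign vector whose entries $-1$ are at the positions in $J$.

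Let $\mathcal A$ be the space of holomorphic functions on $\Omega$ that grow at most polynomially on each tube $\delta\le|{\rm Re}\,z_j|\le1/\delta$. It is stable under $z_j$, $K_{jk}$ and $\nabla_j$. Indeed, derivatives are controlled by Cauchy's estimate. A divided difference with $\varepsilon_j=\varepsilon_k$ is an average of derivatives, and for $\varepsilon_j\neq\varepsilon_k$ its denominator is bounded below.

*For every $\lambda\in\mathbb C^N$, the system $\xi_j\Phi=\lambda_j\Phi$ has exactly one holomorphic solution on $\Omega$ with prescribed values at the $2^N$ points $\varepsilon$. This solution lies in $\mathcal A$ and is entire in $\lambda$.*

On $\Omega_+$ this is Opdam's function [8] in multiplicative variables. The other sectors are analogous to the signature decomposition of Oshima and Sekiguchi [21]. We prove the statement in all sectors at once by the usual method of a radial equation.

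For $z\in\Omega_\varepsilon$ put $v=z-\varepsilon$ and $z^\tau=\varepsilon+\tau v$. Then
$$
\sum_j\frac{v_j}{z_j}(\xi_j-\lambda_j)=\sum_jv_j\partial_j+a\Lambda-B, \tag{3.1}
$$
where
$$
\Lambda=\sum_{j<k,\ \varepsilon_j=\varepsilon_k}(1-K_{jk}),
$$
$$
B=\sum_j\frac{v_j}{z_j}\Big(\lambda_j-a\sum_{k>j}K_{jk}\Big)-a\sum_{j<k,\ \varepsilon_j\ne\varepsilon_k}\frac{v_j-v_k}{z_j-z_k}(1-K_{jk}).
$$
We evaluate (3.1) at all the points $\sigma z$, $\sigma\in S_N$, and collect the values of $\Phi$ in the vector $F(z)=(\Phi(\sigma z))_\sigma$. Then $B$ becomes a holomorphic matrix $B(z)$ with $B(\varepsilon)=0$. The operator $\Lambda$ becomes a constant graph Laplacian, so it is positive semidefinite, and $\Lambda F(\varepsilon)=0$. Thus (3.1) annihilates $\Phi$ if and only if
$$
F(z)=F(\varepsilon)+\int_0^1\tau^{a\Lambda}B(z^\tau)F(z^\tau)\frac{{\rm d}\tau}{\tau}. \tag{3.2}
$$

Since $\|\tau^{a\Lambda}\|\le1$, the $n$th term of the iteration series of (3.2) is bounded by
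$$
\frac{b(z)^n}{n!}\|F(\varepsilon)\|,\qquad b(z)=\int_0^1\|B(z^\tau)\|\frac{{\rm d}\tau}{\tau}.
$$
So (3.2) has a unique solution, holomorphic in $z$ and entire in $\lambda$, with $\|F(z)\|\le e^{b(z)}\|F(\varepsilon)\|$. Permuting $z$ only relabels the components of (3.2), so $F$ comes from a scalar function $\Phi$.

On a tube, each coefficient of $B(z^\tau)/\tau$ is at most $C(1+t)/(1+\tau t)$, where $t$ is $|{\rm Im}\,z_j|$ or $|{\rm Im}(z_j-z_k)|$. Hence $b(z)\le C\log(2+|z|)$, locally uniformly in $\lambda$, and $\Phi\in\mathcal A$. On the positive orthant the same estimate gives
$$
|\Phi(y)|\le C\exp\Big(C\sum_j|\log y_j|\Big),\qquad y\in\mathbb R_+^N. \tag{3.3}
$$

It remains to show that all the functions $r_j=(\xi_j-\lambda_j)\Phi$ vanish. They satisfy
$$
\sum_j\frac{v_j}{z_j}r_j=0,\qquad (\xi_k-\lambda_k)r_j=(\xi_j-\lambda_j)r_k .
$$
Suppose that they do not all vanish. Let $n$ be their least order of vanishing over all $j$ and all the points $\varepsilon$. At a point where this order is attained, let $\rho_j(v)$ be the part of $\varepsilon_jr_j$ of degree $n$. The lowest-order terms of the two relations give
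$$
\sum_jv_j\rho_j=0,\qquad \nabla_k^\varepsilon\rho_j=\nabla_j^\varepsilon\rho_k,
$$
where $\nabla^\varepsilon_j$ is the Dunkl operator in $v$ that retains only pairs of equal sign. Apply $\nabla_k^\varepsilon$ to the first relation, and use the second together with (2.1). For the vector $\rho=(\rho_k)$ this yields
$$
(n+1)\rho+a\sum_{j<l,\ \varepsilon_j=\varepsilon_l}(1-K_{jl}\Pi_{jl})\rho=0,
$$
where $\Pi_{jl}$ exchanges two components. Each $K_{jl}\Pi_{jl}$ is an involution permuting the monomial basis, so the sum is positive semidefinite. Hence $\rho=0$, a contradiction.

We denote by $\Phi^J_\lambda$ the solution that equals $1$ at $\varepsilon^J$ and $0$ at the other sign vectors, and we put $G_\lambda=\Phi_\lambda^\emptyset$. By (3.2), $\Phi_\lambda^J$ vanishes on $\Omega_\varepsilon$ unless $\varepsilon$ has exactly $|J|$ minus signs. Since $\sum_j\xi_j=\sum_jz_j\partial_j+aN(N-1)/2$, it is homogeneous of degree
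$$
\kappa=\sum_j\lambda_j-\tfrac12aN(N-1).
$$
Uniqueness also gives
$$
\Phi^J_{\lambda+t\mathbf 1}=e^{tL}\Phi^J_\lambda,\qquad L(z)=\sum_j\log(\varepsilon_jz_j), \tag{3.4}
$$
with principal logarithms.

### Functions of the creation-like operators

Fix $s>0$. On the contours $z=s\varepsilon+{\rm i}u$, $u\in\mathbb R^N$, we use the permutation-invariant weight
$$
w(z)=\prod_{j<k,\ \varepsilon_j=\varepsilon_k}|z_j-z_k|^{2a}\prod_{\varepsilon_j=1,\ \varepsilon_k=-1}(z_j-z_k)^{2a},
$$
with principal powers. For $\Phi\in\mathcal A$ we define
$$
R[\Phi](x)=\frac{e^{x^2/2}}{c_N}\sum_\varepsilon\int_{\mathbb R^N}E(-x,z)\,e^{z^2/2}\,\Phi(z)\,w(z)\Big|_{z=s\varepsilon+{\rm i}u}{\rm d}u . \tag{3.5}
$$
The factor $e^{z^2/2}$ has Gaussian decay in $u$, so $R[\Phi]$ is entire. Each term is holomorphic in $s$ for ${\rm Re}\,s>0$. It is also unchanged by an imaginary shift of $s$, which only translates $u$. Hence it does not depend on $s$.

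What we need from this transform is
$$
R[z_j\Phi]=\alpha_j^\dagger R[\Phi],\qquad R[\nabla_j\Phi]=\alpha_jR[\Phi],\qquad R[K_{jk}\Phi]=K_{jk}R[\Phi]. \tag{3.6}
$$
The first relation follows from (2.4), and the third from permutation invariance.

For the second, we check that $\nabla_j$ is skew-symmetric with respect to $w$ on the union of the contours. We have $\partial_jw=2aw\sum_{k\ne j}(z_j-z_k)^{-1}$, which is locally integrable because $a>0$. Integration by parts therefore reduces $\int(\Psi\nabla_j\Phi+\Phi\nabla_j\Psi)w$ to
$$
-a\sum_{k\ne j}\int\frac{\Psi K_{jk}\Phi+\Phi K_{jk}\Psi}{z_j-z_k}\,w .
$$
Each integrand is odd under $K_{jk}$, so this vanishes. Taking $\Psi=E(-x,z)e^{z^2/2}$, for which $\nabla_j\Psi=(z_j-x_j)\Psi$, we get $R[\nabla_j\Phi]=(x_j-\alpha_j^\dagger)R[\Phi]$, as required.

If $\Phi$ is supported on $\Omega_+$, we may evaluate at $x=s\mathbf 1$ using the contour with the same $s$. This gives
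$$
R[\Phi](s\mathbf 1)=\frac1{c_N}\int_{\mathbb R^N}\Phi(s\mathbf 1+{\rm i}u)\,e^{-u^2/2}|\Delta(u)|^{2a}{\rm d}u . \tag{3.7}
$$
Let $\chi$ be the indicator function of $\Omega_+$. By (3.6), $R[\chi]$ is annihilated by every $\nabla_j$, so it is constant, and the constant is $1$ by (3.7). Consequently
$$
R[p\chi]=p(\alpha^\dagger)\cdot1
$$
for every polynomial $p$. We may therefore write $\Phi(\alpha^\dagger)\cdot 1$ for $R[\Phi]$.

By (3.6), $R$ carries $\xi_j$ to $d_j$. We arrive at the **Rodrigues formula**
$$
\boxed{\,h_\lambda^J=\Phi_\lambda^J(\alpha_1^\dagger,\dots,\alpha_N^\dagger)\cdot1,\qquad d_jh^J_\lambda=\lambda_jh^J_\lambda\,} \tag{3.8}
$$
for all $\lambda\in\mathbb C^N$ and $J\subset\{1,\dots,N\}$. The functions $h_\lambda^J$ are entire in $(x,\lambda)$. For $N=1$ they are $e^{x^2/4}D_\lambda(\pm x)$, where $D_\lambda$ is the parabolic cylinder function.

### The Wronskian

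The linear independence of these functions is decided by the determinant of their Cauchy data. We shall prove
$$
\mathcal W(\lambda):=\det\big(\nabla_Ih^J_\lambda(0)\big)_{I,J}=C_N\prod_{j=1}^N\Gamma(-\lambda_j)^{-2^{N-1}}, \tag{3.9}
$$
$$
C_N=(2\pi)^{N2^{N-2}}\,2^{aN(N-1)2^{N-2}}\prod_{p=0}^N\Big(\frac{c_pc_{N-p}}{c_N}\Big)^{\binom Np}.
$$
Rows and columns are ordered in the same way. For $N=1$ this is the classical Wronskian $\sqrt{2\pi}/\Gamma(-\lambda)$ [1]. We combine a difference equation with a saddle-point limit, a method familiar from determinants of hypergeometric integrals [22].

By (2.2), $e^\dagger$ maps $\mathcal E(\lambda)$ to $\mathcal E(\lambda')$, where $\lambda'=(\lambda_2,\dots,\lambda_N,\lambda_1+1)$. Let $f\in\mathcal E(\lambda)$ and $1\notin I$. We use (2.7), (2.8) and the identities
$$
\nabla_1y_1=\xi_1+1,\qquad \nabla_jy_I=-a\sum_{k\in I}y_{I\setminus\{k\}}\quad(j\notin I). \tag{3.10}
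$$
They give
$$
\ell_{\alpha_1^\dagger f}(y_I)=-\ell_f(y_1y_I)-a\sum_{k\in I}\ell_f(y_{I\setminus\{k\}}),\qquad \ell_{\alpha_1^\dagger f}(y_1y_I)=(\lambda_1+1)\ell_f(y_I).
$$
Thus $\alpha_1^\dagger$ acts on the Cauchy data with determinant $(\lambda_1+1)^{2^{N-1}}$. Multiplication by $z_1$ acts on the values $\Phi(\varepsilon)$ with determinant $(-1)^{2^{N-1}}$. The cyclic permutation in $e^\dagger$ contributes the same sign on both sides. Therefore
$$
\mathcal W(\lambda')=(-\lambda_1-1)^{2^{N-1}}\mathcal W(\lambda).
$$
Suppose that no $\lambda_j$ is an integer. Iterating $N$ times, we see that $\mathcal W(\lambda)\prod_j\Gamma(-\lambda_j)^{2^{N-1}}$ is invariant under $\lambda\to\lambda-\mathbf 1$. We evaluate it at $\lambda-m\mathbf 1$ and let the integer $m$ tend to infinity.

By (2.7) and (3.10), $(-1)^{|I|}(\alpha_I^\dagger f)(0)$ equals $\nabla_If(0)$ plus a fixed combination of the data indexed by proper subsets of $I$. We may therefore replace the entries in (3.9) by $R[(-z)_I\Phi^J](0)$.

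We take $s=\sqrt m$ and use (3.4). In each variable,
$$
e^{z_j^2/2}(\varepsilon_jz_j)^{-m}=\Big(\frac em\Big)^{m/2}e^{-u_j^2/2}\cdot e^{{\rm i}\sqrt m\,\varepsilon_ju_j}\Big(1+\frac{{\rm i}\varepsilon_ju_j}{\sqrt m}\Big)^{-m}.
$$
The product of the last two factors has modulus at most $1$ and tends to $e^{-u_j^2/2}$. Also $\Phi_\lambda^J(z)=m^{\kappa/2}\Phi^J_\lambda(\varepsilon+{\rm i}u/\sqrt m)$, where the last factor tends to $\delta_{\varepsilon,\varepsilon^J}$ and is bounded by a fixed polynomial in $|u|$.

Put $q=|J|$ and $p=N-q$. On every contributing contour, the pairs of opposite sign in $w$ give the factor $(4m)^{apq}(1+o(1))$. By dominated convergence, the $(I,J)$ entry at $\lambda-m\mathbf 1$ is
$$
m^{\frac{|I|+\kappa}2}\Big(\frac em\Big)^{\frac{Nm}2}(4m)^{apq}\;2^{-\frac N2-a\left(\binom N2-pq\right)}\frac{c_pc_q}{c_N}\,\big[(-\varepsilon^J)_I+o(1)\big].
$$
The matrix $\big((-\varepsilon^J)_I\big)$ is the $N$th tensor power of $\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$, so its determinant is $2^{N2^{N-1}}$. Using $\sum_I|I|=N2^{N-1}$ and $\sum_Jpq=N(N-1)2^{N-2}$, we find
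$$
\mathcal W(\lambda-m\mathbf 1)\sim C_N\prod_j\Big(\sqrt{2\pi}\;m^{m-\lambda_j-1/2}e^{-m}\Big)^{-2^{N-1}} .
$$
Stirling's formula now proves (3.9) when no $\lambda_j$ is an integer. The general case follows by continuity.

### Completeness

Let $n(\lambda)$ be the number of entries of $\lambda$ that are nonnegative integers.

*The functions (3.8) form a basis of $\mathcal E(\lambda)$ if and only if $n(\lambda)=0$. For arbitrary $\lambda$, every $f\in\mathcal E(\lambda)$ has a representation*
$$
f=\sum_{k=0}^{n(\lambda)}\sum_J\gamma_{k,J}\,\big(L^k\Phi^J_\lambda\big)(\alpha^\dagger)\cdot1 \tag{3.11}
$$
*with constants $\gamma_{k,J}$.*

The first assertion is (3.9). For the second, let $f_t\in\mathcal E(\lambda+t\mathbf 1)$ have the same Cauchy data as $f$. Choose a positive integer $m>\max_j{\rm Re}\,\lambda_j$. For small $t$, (3.9) lets us expand $A^mf_t$ in the basis $h^J_{\lambda+(t-m)\mathbf 1}$, with coefficients holomorphic in $t$. Applying $(A^\dagger)^m$ and using (2.3), (3.4) and (3.6), we obtain
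$$
\prod_{j=1}^N\prod_{i=0}^{m-1}(\lambda_j+t-i)\;f_t=\sum_J\gamma_J(t)\,R\big[e^{tL}\Phi_\lambda^J\big],
$$
with $\gamma_J(t)$ holomorphic near $0$. The product on the left vanishes at $t=0$ to order exactly $n(\lambda)$. Comparing the coefficients of $t^{n(\lambda)}$ gives (3.11).

The logarithms can often be avoided. The map $Tf(x)=e^{x^2/2}f({\rm i}x)$ satisfies $\alpha_jT=-{\rm i}T\alpha_j^\dagger$ and $\alpha_j^\dagger T=-{\rm i}T\alpha_j$. By (2.1),
$$
d_jT=-T\Big(1+\alpha_j^\dagger\alpha_j+a\sum_{k<j}K_{jk}\Big).
$$
Put $\lambda_j^*=-1-\lambda_{N+1-j}$. After reversing the variables, we see that the functions
$$
e^{x^2/2}\,h^J_{\lambda^*}({\rm i}x_N,\dots,{\rm i}x_1) \tag{3.12}
$$
lie in $\mathcal E(\lambda)$. They form a basis if and only if no $\lambda_j$ is a negative integer. This covers every point $\bar\eta$ of the discrete spectrum, where $\mathcal E(\bar\eta)$ consists of the polynomial and $2^N-1$ further independent solutions.

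### The continuation of the polynomials

We now characterize $h_\lambda:=h_\lambda^\emptyset$.

*For every $\lambda\in\mathbb C^N$, the multiples of $h_\lambda$ are the only elements $f$ of $\mathcal E(\lambda)$ for which all $\nabla_If(s\mathbf 1)$ grow at most polynomially as $s\to+\infty$. Moreover,*
$$
\lim_{r\to+\infty}r^{-\kappa}h_\lambda(rx)=G_\lambda(x) \tag{3.13}
$$
*locally uniformly on $\Omega_+$.*

The limit (3.13) takes the place of the top term of the polynomial. We first apply (3.7) to $\nabla_IG_\lambda$, which is homogeneous of degree $\kappa-|I|$. This gives
$$
\nabla_Ih_\lambda(s\mathbf 1)=O\big(s^{{\rm Re}\,\kappa-|I|}\big),\qquad s^{-\kappa}h_\lambda(s\mathbf 1)\to1. \tag{3.14}
$$
So $h_\lambda$ is nonzero and has the stated growth.

For uniqueness, put $V_I(s)=\nabla_If(s\mathbf 1)$. Translation by $s\mathbf 1$ commutes with $\nabla_j$ and adds $sy_j$ to $\xi_j$ in (2.8). Also $\sum_j\partial_j=\sum_j\nabla_j$, and $\xi_j$ preserves the span of the $y_I$. Hence
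$$
V_I'=s|I|\,V_I+(MV)_I
$$
with a matrix $M$ independent of $s$. Let $\mu=\|M\|$, $P=|V_\emptyset|$ and $Q=\|(V_I)_{I\ne\emptyset}\|$. Wherever $P\le Q$ and $s>0$,
$$
\tfrac12(Q^2-P^2)'\ge(s-4\mu)Q^2,\qquad \tfrac12(Q^2)'\ge(s-2\mu)Q^2 .
$$
Suppose there were two independent solutions of polynomial growth. Some nontrivial combination would then have $P(s_0)=0$ at a point $s_0>4\mu$. It would have $Q(s_0)>0$, because its Cauchy data $V(0)$ are nonzero. The first inequality keeps $Q>P$ for $s\ge s_0$. The second then forces $Q\ge Ce^{s^2/2-2\mu s}$ with $C>0$, a contradiction.

To prove (3.13), suppose first that $\Psi(y)=G_{\lambda^*}(y_N,\dots,y_1)$ is polynomially bounded on $\mathbb R_+^N$. Define
$$
g(x)=\int_{\mathbb R_+^N}E(-x,y)\,e^{-y^2/2}\,\Psi(y)\,|\Delta(y)|^{2a}{\rm d}y. \tag{3.15}
$$
On $E(-x,y)e^{-y^2/2}$, the operator $d_j$ in $x$ acts as $\xi_j$ in $y$. We integrate by parts as in the proof of (3.6), and the factor $y_j$ in $\xi_j$ removes the boundary term. The transposed operator is $-1-y_j\nabla_j-a\sum_{k<j}K_{jk}$, whose eigenvalue on $\Psi$ is $\lambda_j$. Hence $g\in\mathcal E(\lambda)$.

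All the functions $\nabla_Ig(s\mathbf 1)$ are bounded for $s\ge0$. Also $g\ne0$, since a nonzero density with Gaussian decay cannot have all its moments zero. By the uniqueness just proved, $g$ is a nonzero multiple of $h_\lambda$. Rescaling $y$ gives
$$
r^{-\kappa}g(rx)=\int_{\mathbb R_+^N}E(-x,y)\,e^{-y^2/(2r^2)}\,\Psi(y)\,|\Delta(y)|^{2a}{\rm d}y ,
$$
which converges locally uniformly on $\Omega_+$ by (2.5). The function $r^{-\kappa}h_\lambda(rx)$ is an eigenfunction of $\xi_j-r^{-2}\nabla_j^2$ with eigenvalue $\lambda_j$. Its limit is therefore an eigenfunction of the $\xi_j$, with value $1$ at $\mathbf 1$ by (3.14). So the limit is $G_\lambda$.

For general $\lambda$, (3.3) and (3.4) show that the assumption on $\Psi$ holds at $\lambda-m\mathbf 1$ for large $m$. We then use $h_{\lambda+\mathbf 1}=A^\dagger h_\lambda$. After rescaling, $A^\dagger$ becomes $\prod_j(x_j-r^{-2}\nabla_j)$, which tends to $x_1\cdots x_N$. This carries (3.13) from $\lambda$ to $\lambda+\mathbf 1$ and completes the proof.

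As an example, take $\lambda_j=-1-a(j-1)$, so that $\Psi=1$. Then (3.15) shows that $e^{-Ns^2/2}h_\lambda(s\mathbf 1)$ is proportional to the probability that all eigenvalues of the Gaussian ensemble with $\beta=2a$ exceed $s$.

Finally we return to the polynomials. Let $P_\eta$ be the monic nonsymmetric Jack polynomial. Uniqueness gives $G_{\bar\eta}=\chi P_\eta/P_\eta(\mathbf 1)$, and so
$$
h_{\bar\eta}=\frac{P_\eta(\alpha^\dagger)\cdot1}{P_\eta(\mathbf 1)}=\frac{j_\eta}{P_\eta(\mathbf 1)} .
$$
For arbitrary $\lambda$, we apply the counterparts of $e^\dagger$ and $X_l$ to $G_\lambda$ and evaluate at $\mathbf 1$. By uniqueness and (3.6),
$$
e^\dagger h_\lambda=h_{\lambda'},\qquad X_lh_\lambda={\rm i}(a-\lambda_l+\lambda_{l+1})\,h_{s_l\lambda}, \tag{3.16}
$$
where $s_l$ exchanges $\lambda_l$ and $\lambda_{l+1}$. The raising operators $a_l^\dagger=(X_l\cdots X_{N-1}e^\dagger)^l$ of [13] therefore act by
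$$
a_l^\dagger h_\lambda={\rm i}^{\,l(N-l)}\prod_{j\le l<k}(\lambda_j-\lambda_k+1+a)\;h_{\lambda+(1^l,0^{N-l})}. \tag{3.17}
$$
Starting from $h_{(a(N-1),\dots,a,0)}=1$, equations (3.16) and (3.17) reproduce the Rodrigues formula of [13] with its normalization. The same equations hold from every complex starting point.

## §4. Summary

We have solved the simultaneous eigenvalue problem for the Cherednik operators of the Calogero model at all complex eigenvalues. The entire solutions form a space of dimension $2^N$, and every one of them is given by the Rodrigues formula (3.11). No logarithms are needed when no eigenvalue is a nonnegative integer, and the Wronskian (3.9) shows that this is exactly when the functions (3.8) form a basis. The solution $h_\lambda$ is entire in the index, is characterized by its growth, and has Opdam's function as its leading term. The polynomials of [13] are its values on the discrete spectrum.

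The functions $\Phi_\lambda^J$ are given by the convergent series (3.2), and we have no finite closed form for them in general. We have also not computed the connection coefficients between the bases (3.8) and (3.12). It would be natural to seek the corresponding theory for the $B_N$ Calogero model, where the parabolic cylinder functions should be replaced by confluent hypergeometric functions.

## References

1. F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions* (Cambridge, 2010), Chap. 12.
2. F. Calogero, J. Math. Phys. **12** (1971) 419.
3. B. Sutherland, Phys. Rev. A **4** (1971) 2019.
4. C. F. Dunkl, Trans. Amer. Math. Soc. **311** (1989) 167.
5. I. Cherednik, Invent. Math. **106** (1991) 411.
6. A. P. Polychronakos, Phys. Rev. Lett. **69** (1992) 703.
7. F. Knop and S. Sahi, Invent. Math. **128** (1997) 9.
8. E. M. Opdam, Acta Math. **175** (1995) 75.
9. D. Brennecken and M. Rösler, *The Dunkl-Laplace transform and Macdonald's hypergeometric series*, arXiv:2202.12164.
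10. A. Mironov, A. Morozov and A. Popolitov, *Cherednik integrable system: eigenfunctions at generic eigenvalues*, arXiv:2607.09203.
11. T. H. Baker and P. J. Forrester, Duke Math. J. **95** (1998) 1.
12. S. Kakei, *Intertwining operators for a degenerate double affine Hecke algebra and multivariable orthogonal polynomials*, arXiv:q-alg/9706019.
13. H. Ujino and M. Wadati, *Rodrigues formula for the nonsymmetric multivariable Hermite polynomial*, arXiv:cond-mat/9905178.
14. A. Takamura and K. Takano, J. Phys. A **31** (1998) L473.
15. A. Nishino and H. Ujino, J. Phys. A **34** (2001) 4733.
16. S. Griffeth, Trans. Amer. Math. Soc. **362** (2010) 6131.
17. M. Rösler, Commun. Math. Phys. **192** (1998) 519.
18. M. Hallnäs and E. Langmann, *Explicit formulas for the eigenfunctions of the $N$-body Calogero model*, arXiv:math-ph/0511040.
19. M. Rösler, *Riesz distributions and Laplace transform in the Dunkl setting of type A*, arXiv:1905.09493.
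20. M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, 2004), Chap. 17.
21. T. Oshima and J. Sekiguchi, Invent. Math. **57** (1980) 1.
22. V. Tarasov and A. Varchenko, Invent. Math. **128** (1997) 501.
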